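\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\s}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fu}{\mathfrak{u}}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\val}{val}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{Remark}[theorem]{Remark}

\title{Distinction of the Steinberg representation by a positivity argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Shtotland's theorem on the distinction of the Steinberg representation of a split $p$-adic group $G$ by a split symmetric subgroup $H$. The theorem says that distinction is equivalent to the Langlands parameter factoring through the dual group of $G/H$. We obtain the invariant functional by summing the Iwahori spherical harmonic function over one $H$ orbit of chambers. To see that it is not zero, we erase walls of an apartment at random, which turns one of its values into a sum of squares. The same construction works over a finite field.
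\end{abstract}

\section{Introduction}

Let $H$ be a symmetric subgroup of a reductive group $G$. A representation of $G$ is $H$-distinguished when it carries a non-zero $H$ invariant linear functional. For split $G$ and $H$, Shtotland \cite{Sht} determined when the Steinberg representation $St$ has this property. He also showed that over a $p$-adic field the answer is the one predicted by the dual group of $X=G/H$.

His proof builds a harmonic function one orbit at a time. Much of the work goes into showing that the steps are compatible, and this requires a description of the orbits in rank two. In this paper we define the function by one formula, and we prove by a positivity argument that it is not zero. We also give short direct proofs of the necessary conditions.

\subsection{Main results}

Let $p$ be an odd prime and let $q$ be a power of $p$. The field $F$ is either $\mathbb{F}_q$, or a non archimedean local field with ring of integers $\s$, uniformizer $\varpi$ and residue field $\mathbb{F}_q$.

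Fix a split connected reductive $F$-group $\mathbf{G}$ and an $F$-involution $\sigma$ of $\mathbf G$. Put $\mathbf{H}=\mathbf{G}^\sigma$. Plain letters denote groups of $F$-points. We call $H$ split if the identity component $\mathbf{H}^\circ$ is split.

\begin{defn}
The space $X=G/H$ is \emph{quasi-split} if some Borel subgroup $\mathbf{B}$ of $\mathbf{G}_{\bar F}$ is opposite to $\sigma(\mathbf{B})$. An \emph{odd factor} of $X$ is a $\sigma$ stable simple factor $PGL_{2n+1}$, $n\geq1$, of the adjoint group of $\mathbf{G}$ on which $\sigma$ is inner.
\end{defn}

If $X$ is quasi-split, the odd factors are exactly the factors $PGL_{2n+1}$ with fixed group $P(GL_n\times GL_{n+1})$ (see Subsection \ref{odd}). The theorems below remain true if $\mathbf{B}$ is required to be defined over $F$, because Theorem \ref{necessary} produces such a Borel subgroup.

\begin{theorem}\label{finite}
Suppose that $F$ is finite and $H$ is split. Then $St$ is $H$-distinguished exactly when $X$ is quasi-split.
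\end{theorem}

Now let $F$ be local. For an unramified character $\chi$ of $G$ put $St_\chi=St\otimes\chi$. Let $\chi_0$ be the quadratic character through which $G$ acts on the orientations of the chambers of its building. Full chambers are certain $\sigma$ stable chambers, described in Definition \ref{full}. We write $H_\C$ for the stabilizer in $H$ of a chamber $\C$.

\begin{theorem}\label{local}
Suppose that $F$ is local and $H$ is split.
\begin{enumerate}
\item If some $St_\chi$ is $H$-distinguished, then $X$ is quasi-split and has no odd factor.
\item If $X$ is quasi-split and has no odd factor, then there is a full chamber. If $\C$ is any full chamber and $\chi^{-1}\chi_0$ is trivial on $H_\C$, then $St_\chi$ is $H$-distinguished. In particular, $St_{\chi_0}$ is $H$-distinguished.
\end{enumerate}
\end{theorem}

\begin{Remark}
In \cite{Sht} the condition on $\chi$ is stated in terms of the image $\Omega_H$ of $H_\C$ in the group of length zero elements of the affine Weyl group. This image is asserted there to be the same for all $\sigma$ stable chambers. In fact it depends on the chamber, and the statement fails for some chambers that are not full (see Remark \ref{example}). This is why we specify the chamber. The case $\chi=\chi_0$ is not affected.
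\end{Remark}

Let $G_X^\vee\subset G^\vee$ be the dual group of $X$, with its homomorphism $\iota:G_X^\vee\times SL_2\to G^\vee$ (see \cite{KS,Tak}). Let $\phi_{St}$ be the Langlands parameter of $St$. The main theorem is the following.

\begin{theorem}\label{dual}
Suppose that $F$ is local and $H$ is split. The following are equivalent.
\begin{enumerate}
\item $St_{\chi_0}$ is $H$-distinguished.
\item $G_X^\vee$ contains a regular unipotent element of $G^\vee$.
\item $\phi_{St}$ factors through $G_X^\vee$, up to conjugation.
\end{enumerate}
\end{theorem}

\subsection{Methods of proof}

Linear functionals on $St_{\chi_0}$ are harmonic functions on the chambers of the building. The obvious candidate for an $H$ invariant one is
$$f(\D)=\sum_{\C'\in H\C}(-q)^{-d(\C',\D)},$$
where $d$ is the gallery distance. The difficulty is that the terms have signs and may cancel.

We take $\C$ to be $\sigma$ stable and retract the sum for $f(\C)$ onto an apartment. After this, the walls whose root groups lie in $H$ no longer affect the size of the terms, and every $\sigma$ orbit of the other walls costs a factor $q^{-1}$ to cross. We read this factor as the probability that the orbit has been erased. The surviving walls cut the apartment into cells, and $f(\C)$ becomes a sum of squares indexed by the possible cells. If $\C$ is full, then $\C$ itself is a possible cell, and so $f(\C)>0$.

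For the necessary conditions we use the flag variety. A modulus character computation shows that $X$ is quasi-split. Odd factors are excluded by applying the pigeonhole principle to a chain of lattices.

\subsection{Related works}

The three theorems are due to Shtotland \cite{Sht}. We use no result of that paper, but we take three ideas from it: the role of full chambers, the use of the Coxeter number in Proposition \ref{full exists}, and the computation on the dual side in Section \ref{s6}.

Summation over an $H$ orbit of chambers was used for Galois pairs by Broussous and Court\`es \cite{BC,Cou}, and for symmetric pairs by Wang and Zou \cite{WZ}. In these works non-vanishing is obtained by evaluating Poincar\'e series, which in \cite{WZ} requires extra hypotheses on the pair. The positivity argument replaces this evaluation. Its ingredients come from other subjects. Kernels that count separating walls appear in \cite{BJS}, where they are shown to be positive definite on Coxeter groups, and in \cite{Var}. The regrouping in the proof of Theorem \ref{positive} is an instance of the mass transport principle of percolation theory (see \cite{BLPS}).

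Prasad \cite{Pra} proved that $X$ is quasi-split whenever a generic representation is distinguished. Proposition \ref{large} is also known (see \cite{Pra}), and we prove it by a dimension count in the spirit of \cite{KR}. Matringe \cite{Mat} proved that discrete series representations of $GL_{m+n}(F)$ are not distinguished by $GL_m(F)\times GL_n(F)$ when $m>n\geq 1$. Our argument for odd factors does not use his result.

\subsection{Structure of the paper}

In Section \ref{s2}, we collect the standard facts that we need. In Section \ref{s3}, we prove the necessary conditions. In Section \ref{s4}, we find a full chamber. In Section \ref{s5}, we construct the harmonic function and prove Theorems \ref{finite} and \ref{local}. In Section \ref{s6}, we deduce Theorem \ref{dual}.

\section{The Steinberg representation and the involution}\label{s2}

\subsection{Models of the Steinberg representation}

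Let $\B$ be the spherical building of $G$ if $F$ is finite, and the reduced Bruhat--Tits building if $F$ is local. Each panel (facet of codimension one) lies in $q+1$ chambers.

\begin{defn}
A complex function on the chambers of $\B$ is \emph{harmonic} if its sum over the chambers containing any given panel is zero.
\end{defn}

If $F$ is finite, $St$ is the top reduced homology of $\B$, which is the space of harmonic functions. By complete reducibility, $St$ is $H$-distinguished if and only if there is a non-zero $H$ invariant harmonic function.

If $F$ is local, $St=H_c^{top}(\B,\mathbb{C})$. We use two descriptions of it. The first restates the definition, and the second is due to Borel and Serre \cite[\S\S2, 3, 5]{BS}.
\begin{enumerate}
\item[(S1)] $St_{\chi_0}$ is spanned by classes $[\D]$ of chambers, with $g[\D]=[g\D]$. The relations say that the sum of the classes around each panel is zero. Hence the $H$ invariant functionals on $St_\chi$ are the harmonic functions $f$ with $f(h\D)=\chi^{-1}\chi_0(h)f(\D)$ for $h\in H$.
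\item[(S2)] For a Borel subgroup $B$ we have $St\cong C^\infty(G/B)/\sum_{P\supsetneq B}C^\infty(G/P)$, where $P$ runs over parabolic subgroups. The functions with compact support in the open Bruhat cell map onto this quotient.
\end{enumerate}

\subsection{Facts about the involution}

The group $\mathbf{H}^\circ$ is reductive. Over $\bar F$, the involution preserves some Borel subgroup together with a maximal torus in it \cite[Theorem 7.5]{Ste}. Every Borel $F$-subgroup contains a $\sigma$ stable split maximal torus \cite[Lemma 2.4]{HW}. The group $H$ has finitely many orbits on $G/B$ \cite[\S6]{HW}.

We also need the following standard observation. Since $p\neq2$, it applies to pro-$p$ groups and to the $F$-points of unipotent groups.

\begin{prop}\label{root}
Let $Q\subset G$ be a $\sigma$ stable subgroup in which every element has a unique square root. Then every $\sigma$ stable coset $gQ$ meets $H$. If $Q\cap H=1$, then $\sigma$ inverts every element of $Q$.
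\end{prop}

\begin{proof}
The element $c=g^{-1}\sigma(g)\in Q$ is inverted by $\sigma$, and hence so is $c^{1/2}$. Thus $\sigma(gc^{1/2})=gc\,c^{-1/2}=gc^{1/2}$. If $g\in Q$ and $Q\cap H=1$, then $gc^{1/2}=1$, which gives $\sigma(g)=g^{-1}$.
\end{proof}

\section{Necessary conditions for distinction}\label{s3}

In this section $H$ need not be split.

\begin{theorem}\label{necessary}
Assume that $F$ is finite and $St$ is $H$-distinguished, or that $F$ is local and some $St_\chi$ is $H$-distinguished. Then some Borel $F$-subgroup is opposite to its image under $\sigma$. If $F$ is local, then in addition $X$ has no odd factor.
\end{theorem}

\subsection{$X$ is quasi-split}

The first assertion follows from the next two propositions. Given a Borel subgroup $B$ of $G$, we write $B=TU$ with $T$ a $\sigma$ stable torus, and we let $\lambda$ be the sum of the positive coroots. For every root $\alpha$,
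\begin{equation}\label{heights}
\langle\alpha,\lambda\pm\sigma\lambda\rangle=2\hgt(\alpha)\pm2\hgt(\sigma\alpha).
\end{equation}

\begin{prop}
Under the assumption of Theorem \ref{necessary}, there is a Borel subgroup $B=TU$ of $G$ with $U\cap H=1$.
\end{prop}

\begin{proof}
Let $F$ be finite, so that chambers are Borel subgroups. The equations for an $H$ invariant harmonic function have integer coefficients. So there is an integer valued solution $f$, and a $B$ with $p\nmid f(B)$. By harmonicity and induction on the length, the sum of $f$ over the chambers in relative position $w$ to $B$ is $(-1)^{l(w)}f(B)$. The $p$-group $U\cap H$ preserves $f$ and acts freely on the chambers opposite to $B$. Its order therefore divides $f(B)$, so it is trivial.

Let $F$ be local. By (S2), the invariant functional is a non-zero distribution on the flag variety, on which $H$ acts through $\chi^{\pm1}$. There are finitely many $H$ orbits, so one of them, say $H/(H\cap B)$, is open in the support. This orbit carries a non-zero equivariant distribution. As $H$ is unimodular, the modulus character of $H\cap B$ must be the restriction of $\chi^{\pm1}$ (see \cite[\S1]{BZ}).

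Take $t=(\lambda+\sigma\lambda)(\varpi)\in H\cap T$. Coroots factor through the perfect group $SL_2(F)$, so $\chi(t)=1$. From $B\cap\sigma B=T\ltimes(U\cap\sigma U)$ we get
$$H\cap B=(H\cap T)\ltimes(H\cap U),\qquad H\cap U\subset U\cap\sigma U.$$
Conjugation by $t$ is trivial on the first factor, and by \eqref{heights} it contracts the second. It can preserve Haar measure only if $H\cap U=1$.
\end{proof}

\begin{prop}
If $U\cap H=1$, then some Borel $F$-subgroup is opposite to its image under $\sigma$.
\end{prop}

\begin{proof}
By Proposition \ref{root}, $\sigma$ inverts every element of $V=U\cap\sigma U$. So $V$ is abelian and its roots are fixed by $\sigma$. By \eqref{heights}, the cocharacter $\lambda-\sigma\lambda$ is zero on the roots of $V$ and positive on all other positive roots. It defines a parabolic subgroup $P=LU_P$ which is opposite to $\sigma P$, and $V$ is a maximal unipotent subgroup of $L=P\cap\sigma P$.

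The root groups of adjacent simple roots do not commute, so the flag variety of $L$ is a product of projective lines. Let $B'$ be the Borel subgroup of $L$ that contains $T$ and is opposite to $TV$. It is $\sigma$ stable. Choose $v\in V$ with all root coordinates non-zero. Then $vB'v^{-1}$ and its image $v^{-1}B'v$ differ in each projective line, so they are opposite in $L$. The Borel subgroup $vB'v^{-1}U_P$ is as required.
\end{proof}

\subsection{$X$ has no odd factor}\label{odd}

On an odd factor $PGL_N$, the involution is conjugation by a matrix $s\in GL_N(F)$ whose square is a scalar $c$. Since $c^N=(\det s)^2$ and $N$ is odd, $c$ is a square. We may therefore take $s=\mathrm{diag}(1_m,-1_n)$ with $m>n$ and $m\geq 2$. If $X$ is quasi-split, then $s$ is antidiagonal in some basis over $\bar F$, and so $m=n+1$.

Let $F$ be local. The factor gives a homomorphism $SL_N(F)\to G$ which maps the upper block $SL_m(F)$ into $H$. By (S2), the pullback of $St_\chi$ is a direct sum of copies of the Steinberg representation $St_N$ of $SL_N(F)$. So the following proposition completes the proof of Theorem \ref{necessary}.

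\begin{prop}
If $m>n$ and $m\geq2$, then $St_{m+n}$ has no non-zero $SL_m(F)$ invariant functional.
\end{prop}

\begin{proof}
Suppose that there is one. Let $M$ be the space of $m\times n$ matrices, with $SL_m(F)$ acting on the left. The product of $M$ with the flag varieties of $SL_m$ and $SL_n$ is an open subset of the flag variety of $SL_{m+n}$, and it contains the open cell. So by (S2) there is a non-zero $SL_m(F)$ invariant pairing $C_c^\infty(M)\times St_m\to\mathbb{C}$.

Let $R\subset M_m(\s)$ be the ring of matrices that are upper triangular modulo $\varpi$. Let $I=R^\times\cap SL_m(F)$, and let $\C$ be the chamber fixed by $I$. Pairing with $[\C]$ gives an $I$ invariant distribution $\mu$ on $M$. It is non-zero, because $[\C]$ generates $St_m$. By the relations in (S1), $\mu$ kills every function that is fixed by the stabilizer of a panel of $\C$. We show that this forces $\mu=0$.

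First let $\Lambda\subset M$ be an $R$ stable lattice. It consists of the matrices whose $i$-th row lies in $\Lambda_i$ for all $i$, where
$$\Lambda_1\supset\Lambda_2\supset\dots\supset\Lambda_m\supset\varpi\Lambda_1$$
are lattices in $F^n$. The module $\Lambda_1/\varpi\Lambda_1$ has length $n<m$, so one of these $m$ inclusions is an equality. Then $\Lambda$ is preserved by the corresponding simple affine reflection as well as by $I$. Hence $\mu(1_\Lambda)=0$.

Next let $x\in M$. As $m>n$, there is a non-zero row vector $\xi$ with $\xi x=0$. Scale it so that it is integral and its first unit coordinate is $\xi_j=1$. Let $e_j$ be the $j$-th standard column vector. For $c\in\s^\times$, the matrix $1+(c-1)e_j\xi$ lies in $R^\times$, fixes $x$ and has determinant $c$. Thus $R^\times x=Ix$, and $\mu(1_{ax+\Lambda})$ does not depend on $a\in R^\times$.

For $J\subset\{1,\dots,m\}$, let $R_J$ be the ideal of all $a\in R$ with $a_{ii}\in\varpi\s$ for $i\in J$. With additive Haar measure on $R$, inclusion--exclusion gives
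$$\mathrm{vol}(R^\times)\,\mu(1_{x+\Lambda})=\sum_J(-1)^{|J|}\int_{R_J}\mu(1_{ax+\Lambda})\,da.$$
The integral over $R_J$ is a multiple of $\mu(1_{R_Jx+\Lambda})$. This is zero, because $R_Jx+\Lambda$ is an $R$ stable lattice. The functions $1_{x+\Lambda}$ span $C_c^\infty(M)$, so $\mu=0$.
\end{proof}

\section{Existence of a full chamber}\label{s4}

From now on $H$ is split. Let $\mathbf{S}$ be a split maximal torus of $\mathbf{H}^\circ$, and let $\mathbf{T}$ be its centralizer in $\mathbf{G}$. The sum of the positive coroots of a $\sigma$ stable Borel pair is a regular cocharacter with values in $\mathbf{H}^\circ$. Hence $\mathbf{T}$ is a maximal torus. It is $\sigma$ stable, and it is split because $\mathbf{S}$ lies in a split maximal torus of $\mathbf G$. Let $\A\subset\B$ be its apartment.

If $\sigma$ fixes a root $\alpha$ of $\mathbf T$, then it acts on the root spaces $\fg_\alpha$ and $\fg_{-\alpha}$ by a sign. The two signs agree, since $\sigma$ fixes $[\fg_\alpha,\fg_{-\alpha}]$ pointwise.

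\begin{defn}\label{full}
A root $\alpha$ is \emph{compact} if its root group $\mathbf{U}_\alpha$ lies in $\mathbf{H}$. A wall of $\A$ is compact if the roots that are constant on it are compact. All other roots and walls are \emph{non compact}, including those that are moved by $\sigma$. A chamber of $\A$ is \emph{full} if it is $\sigma$ stable and all its walls are non compact.
\end{defn}

\begin{prop}\label{large}
If $X$ is quasi-split, then the root system of $\mathbf{T}$ has a $\sigma$ stable base $\Delta$ with no compact root.
\end{prop}

\begin{proof}
We may work over $\bar F$. Let $\fg=\fh\oplus\fp$ be the decomposition into the $+1$ and $-1$ eigenspaces of $\sigma$, and let $\nu$ be the number of positive roots.

We first find an $\mathbf{H}^\circ$ orbit in $\fp$ of dimension at least $\nu$. Let $\mathbf{B}'$ be opposite to $\sigma\mathbf{B}'$, and put $\mathbf{T}'=\mathbf{B}'\cap\sigma\mathbf{B}'$. No root $\alpha$ of $\mathbf{T}'$ is fixed by $\sigma$, so $\alpha+\sigma\alpha$ is never a root. It follows that $\langle\alpha,\sigma\alpha^\vee\rangle=\langle\sigma\alpha,\alpha^\vee\rangle$ is $-2$, $0$ or $1$. Then $\langle\alpha,\alpha^\vee-\sigma\alpha^\vee\rangle$ is $4$, $2$ or $1$, which is non-zero in $F$. So there is $x\in\mathrm{Lie}(\mathbf{T}')\cap\fp$ with $d\alpha(x)\neq0$ for all $\alpha$. For $e\in\fg_\alpha$ we have $[x,e+\sigma e]=d\alpha(x)(e-\sigma e)$. Thus $\dim[x,\fh]\geq\nu$, and the orbit of $x$ is as required.

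Consequently the generic fibers of $\fp\to\fp/\!/\mathbf{H}^\circ$ have dimension at least $\nu$, and so does the fiber through $0$. By the Hilbert--Mumford criterion, each point of that fiber has a conjugate which is contracted to $0$ by a cocharacter of $\mathbf{S}$. We can perturb the cocharacter to make it regular in $\mathbf G$. So the fiber is covered by finitely many sets $\mathbf{H}^\circ\cdot(\fu\cap\fp)$, where $\fu=\mathrm{Lie}(\mathbf U)$ and $\mathbf{B}=\mathbf{TU}$ is a $\sigma$ stable Borel subgroup. Choose $\mathbf{B}$ for which this set has dimension at least $\nu$.

The space $\fu\cap\fp$ is stable under the Borel subgroup $\mathbf{B}\cap\mathbf{H}^\circ$ of $\mathbf{H}^\circ$, whose codimension is $\dim(\fu\cap\fh)$. Hence
$$\dim\mathbf{H}^\circ\cdot(\fu\cap\fp)\leq\dim(\fu\cap\fh)+\dim(\fu\cap\fp)=\nu.$$
Suppose that a simple root $\alpha$ of $\mathbf{B}$ is compact. Then $\fu\cap\fp$ is the intersection of $\fp$ with the nilradical of the parabolic subalgebra attached to $\alpha$. So it is also stable under $\mathbf{U}_{-\alpha}\subset\mathbf{H}^\circ$, and the inequality is strict. This contradicts the choice of $\mathbf{B}$.
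\end{proof}

\begin{prop}\label{full exists}
Assume that $X$ is quasi-split. If $F$ is local, assume also that $X$ has no odd factor. Then $\A$ contains a full chamber.
\end{prop}

\begin{proof}
Take $\Delta$ from Proposition \ref{large}. If $F$ is finite, the chamber of $\Delta$ is full.

Let $F$ be local. No simple root is compact, so we can choose a pinning $(e_\alpha)_{\alpha\in\Delta}$ over $F$ with $\sigma e_\alpha=-e_{\sigma\alpha}$. Let $\sigma_0$ be the pinned automorphism $e_\alpha\mapsto e_{\sigma\alpha}$ of the adjoint group. On each root space $\fg_\beta$ we have $\sigma=(-1)^{\hgt\beta}\sigma_0$. So $\sigma$ fixes the origin of $\A$ defined by the pinning, and it preserves the fundamental alcove. It remains to check that the highest root $\theta$ of each simple factor is non compact. This is clear if $\sigma$ moves the factor, so we assume that the factor is $\sigma$ stable.

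Suppose that the factor is not of type $A_{2n}$. Then no simple root is adjacent to its image under $\sigma$. So $\sigma_0$ fixes the standard lifts of the elements $s_\alpha$ (for $\sigma\alpha=\alpha$) and $s_\alpha s_{\sigma\alpha}$ (for $\sigma\alpha\neq\alpha$), where $\alpha\in\Delta$. A $\sigma$ fixed positive root that is not simple is sent by one of these elements to a $\sigma$ fixed positive root of smaller height. By induction, $\sigma_0$ is trivial on $\fg_\theta$. The Coxeter number $\hgt\theta+1$ is even outside type $A_{2n}$, so $\sigma=-1$ on $\fg_\theta$.

Suppose that the factor is of type $A_{2n}$. By assumption $\sigma$ flips its diagram. Identify the pinning with the matrices $E_{i,i+1}$. Then $\sigma$ is the automorphism $E_{i,j}\mapsto-E_{2n+2-j,\,2n+2-i}$, because the two agree on the pinning. It acts by $-1$ on $E_{1,2n+1}$.
\end{proof}

\section{The harmonic function of a full chamber}\label{s5}

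In this section $F$ is finite or local.

\begin{theorem}\label{positive}
Let $\C\subset\A$ be a full chamber, and let $k$ be the number of its walls. Let $\eta$ be a unitary character of $H$ that is trivial on $H_\C$. The series
$$f(\D)=\sum_{h\in H/H_\C}\eta(h)(-q)^{-d(h\C,\D)}$$
converges absolutely for every chamber $\D$ of $\B$. The function $f$ is harmonic, it satisfies $f(h\D)=\eta(h)f(\D)$ for $h\in H$, and
$$f(\C)\geq(1-q^{-1})^k>0.$$
\end{theorem}

We first explain how the distinction results follow.

\begin{proof}[Proof of Theorems \ref{finite} and \ref{local}]
The conditions are necessary by Theorem \ref{necessary}. When they hold, Proposition \ref{full exists} gives a full chamber. If $F$ is finite, apply Theorem \ref{positive} with $\eta=1$. If $F$ is local, apply it with $\eta=\chi^{-1}\chi_0$ and use (S1).

We only have to check that this $\eta$ is unitary on $H$. If $z$ is central in $G$, then $z\sigma(z)\in H_\C$. So the positive unramified character $g\mapsto|\eta(g\sigma(g))|$ is trivial on the center, and therefore on $G$. Its restriction to $H$ is $|\eta|^2$.
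\end{proof}

To prove Theorem \ref{positive} we move the sum to the apartment. Let $Y$ be the set of chambers of $\A$ that lie in $H\C$. All of them are $\sigma$ stable. Let $\Gamma$ be the group of automorphisms of $\A$ induced by $N_G(T)\cap H$. It commutes with $\sigma$, it permutes the non compact walls, and the stabilizer of a chamber in $\Gamma$ is finite. Let $I^+$ be the pro-$p$ radical of the Iwahori subgroup of $\C$. For finite $F$, this means the unipotent radical of the Borel subgroup $\C$.

\begin{defn}
For $\D\in Y$, let $d_\sigma(\D)$ be the number of $\sigma$ orbits of non compact walls that separate $\D$ from $\C$.
\end{defn}

\begin{prop}\label{retract}
We have $Y=\Gamma\C$. The set $H\C$ is the disjoint union of the orbits $(I^+\cap H)\D$ for $\D\in Y$, and the orbit of $\D$ has $q^{d(\C,\D)-d_\sigma(\D)}$ elements.
\end{prop}

\begin{proof}
Let $h\in H$ with $h\C\subset\A$. By the Bruhat decomposition, $hI^+\cap N_G(T)$ is not empty. It is a $\sigma$ stable coset of $I^+\cap N_G(T)$, so it meets $H$ by Proposition \ref{root}. Thus $Y=\Gamma\C$.

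Each $I^+$ orbit of chambers contains exactly one chamber $\D$ of $\A$, and it has $q^{d(\C,\D)}$ elements. Suppose that it contains $\C'\in H\C$. Then the orbit is $\sigma$ stable, and hence so are $\D$ and its stabilizer $Q$ in $I^+$. The set $\{u\in I^+\mid u\D=\C'\}$ is a $\sigma$ stable coset of $Q$, so it meets $H$. This proves the second assertion. The same argument shows that $(I^+\cap H)\D$ is the set $(I^+/Q)^\sigma$ of fixed cosets, which we now count.

Let $I^+=I_1\supset I_2\supset\cdots$ be the steps of the Moy--Prasad filtration \cite{MP} at the barycenter of $\C$. For finite $F$, use the filtration by height. The $I_j$ are normal in $I^+$ and $\sigma$ stable. Each (affine) root $a$ that is positive on $\C$ has a level $j$, and contributes to $I_j/I_{j+1}$ a group $V_a$ of order $q$. Here $V_a=U_a/U_{a+1}$ if $F$ is local, and $V_a=U_a$ if $F$ is finite. The group $I_j/I_{j+1}$ is abelian, and it is generated by these $V_a$ and the image of $T\cap I_j$.

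Put $Q_j=I_jQ$, so that $Q_j=Q$ for large $j$. The group $Q$ contains $T\cap I^+$, and it contains $U_a$ whenever $a$ is positive on both $\C$ and $\D$. So there is a $\sigma$ equivariant surjection
$$\bigoplus_{a\text{ of level }j,\ a(\D)<0}V_a\longrightarrow Q_j/Q_{j+1}.$$
The product over $j$ of the cardinalities is $q^{d(\C,\D)}$ on both sides, so all these maps are bijections. By Proposition \ref{root}, $(Q_j/Q_{j+1})^\sigma=Q_j^\sigma/Q_{j+1}^\sigma$. Multiplying the indices, we find that $(I^+/Q)^\sigma$ has as many elements as $(\bigoplus V_a)^\sigma$, where there is one summand for each wall that separates $\C$ from $\D$.

Two walls exchanged by $\sigma$ contribute $q$ fixed points out of $q^2$. A $\sigma$ stable non compact wall contributes $1$ out of $q$, since $\sigma=-1$ on $V_a$. A compact wall is $\sigma$ stable, because $\sigma$ fixes the barycenter of $\C$, and it contributes $q$ out of $q$. The total is $q^{d(\C,\D)-d_\sigma(\D)}$.
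\end{proof}

\begin{proof}[Proof of Theorem \ref{positive}]
For $\D=h\C\in Y$ put $\epsilon(\D)=\eta(h)(-1)^{d(\C,\D)}$. The group $I^+\cap H$ lies in $H_\C$, so it preserves the distance to $\C$ and $\eta$ is trivial on it. By Proposition \ref{retract},
\begin{equation}\label{apartment}
f(\C)=\sum_{\D\in Y}\epsilon(\D)\,q^{-d_\sigma(\D)},
\end{equation}
and the same identity holds with every term replaced by its absolute value.

\textbf{Convergence.} Only local $F$ needs an argument. Every wall parallel to a wall of $\C$ is non compact, and the normals of these walls span the directions of $\A$. So the number of $\D\in Y$ with $d_\sigma(\D)\leq r$ is bounded by a polynomial in $r$. Hence the series for $f(\C)$ converges absolutely. By the triangle inequality, so does the series for every $f(\D)$.

The equivariance of $f$ is clear. Among the chambers containing a panel, one is nearest to $h\C$ and the other $q$ are one step further. So every term of the series is harmonic, and $f$ is harmonic.

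\textbf{Positivity.} Erase all compact walls of $\A$. Erase each $\sigma$ orbit of non compact walls with probability $q^{-1}$, independently. Say that two chambers of $Y$ are in the same \emph{cluster} if no remaining wall separates them. This gives a random partition of $Y$ whose law is $\Gamma$ invariant.

A chamber $\D\in Y$ lies in the cluster of $\C$ with probability $q^{-d_\sigma(\D)}$. By the convergence just proved, this cluster has finite expected size. For a finite set $K\subset Y$, let $P(K)$ be the probability that $K$ is a cluster, and put $\epsilon(K)=\sum_{\D\in K}\epsilon(\D)$. Then \eqref{apartment} becomes the absolutely convergent sum
$$f(\C)=\sum_{K\ni\C}P(K)\,\epsilon(K).$$

We group the sets $K$ into $\Gamma$ orbits. The distance between chambers of $\A$ is additive modulo $2$, so $\epsilon(\gamma\D)=\epsilon(\gamma\C)\epsilon(\D)$ for $\gamma\in\Gamma$ and $\D\in Y$. Since $|\epsilon(\gamma\C)|=1$, this gives $\epsilon(\gamma^{-1}K)=\overline{\epsilon(\gamma\C)}\,\epsilon(K)$. Write $\Gamma_K$ and $\Gamma_\C$ for the stabilizers, which are finite. The translates of $K$ that contain $\C$ are the sets $\gamma^{-1}K$ with $\gamma\C\in K$, and each of them arises from $|\Gamma_K|$ elements $\gamma$. As $Y=\Gamma\C$, each chamber of $K$ equals $\gamma\C$ for $|\Gamma_\C|$ elements $\gamma$. So the orbit of $K$ contributes
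$$\frac{P(K)}{|\Gamma_K|}\sum_{\gamma:\ \gamma\C\in K}\overline{\epsilon(\gamma\C)}\,\epsilon(K)=\frac{|\Gamma_\C|}{|\Gamma_K|}\,P(K)\,|\epsilon(K)|^2\geq0.$$
Keeping only the orbit of $K=\{\C\}$, we get $f(\C)\geq P(\{\C\})$. Since $\C$ is full, all its walls remain with probability at least $(1-q^{-1})^k$, and in that case $\{\C\}$ is a cluster.
\end{proof}

\begin{Remark}\label{example}
In Theorem \ref{local} one cannot replace the full chamber by an arbitrary $\sigma$ stable chamber. Let $F=\mathbb{Q}_p$, $G=GL_4(F)$, and let $H=GL_2(F)\times GL_2(F)$ be the centralizer of $s=\mathrm{diag}(1,1,-1,-1)$. Consider a chamber $\C$ given by a chain of $s$ stable lattices $L_i$. Then $s$ acts on the lines $L_i/L_{i+1}$ by a sequence of signs of period $4$. An element $h\in H_\C$ shifts the chain by $\val\det h$ and preserves the signs.

For the signs $(+,-,+,-)$ the chamber is full and $\val\det H_\C=2\Z$. For the signs $(+,+,-,-)$ we have $\val\det H_\C=4\Z$. Take $\chi=(\sqrt{-1})^{\val\det}$. Then $\chi^{-1}\chi_0$ is trivial on the second stabilizer. But $St_\chi$ is not self dual, while every $H$-distinguished irreducible representation of $G$ is self dual \cite{JR}.
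\end{Remark}

\section{Translation to the dual group}\label{s6}

Let $F$ be local. As in \cite{Sht,Tak}, we regard $G_X^\vee$ as a subgroup of $G^\vee$. It is the image of the group defined in \cite{KS}.

\subsection{The construction of $G_X^\vee$}

We need two features of the construction of $G_X^\vee$ and $\iota$ (see \cite{KS} and \cite[\S\S5, 8]{Tak}).
\begin{enumerate}
\item[(D1)] Let $\mathbf{P}$ be minimal among the parabolic subgroups that are opposite to their image under $\sigma$. Then $\iota|_{SL_2}$ is a principal $SL_2$ of the Levi subgroup of $G^\vee$ dual to $\mathbf{P}\cap\sigma\mathbf{P}$. In particular, it is trivial if and only if $X$ is quasi-split.
\item[(D2)] Let $\mathbf{B}$ be a Borel subgroup opposite to $\sigma\mathbf{B}$, and take its simple roots with respect to $\mathbf{B}\cap\sigma\mathbf{B}$. They are permuted by $\tau=-\sigma$. Let $x_\alpha$ be suitably scaled simple root vectors in $\mathrm{Lie}(G^\vee)$. The Lie algebra $\fu_X$ of a maximal unipotent subgroup of $G_X^\vee$ has one generator for each $\tau$ orbit of simple roots, namely
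$$\begin{cases}
x_\alpha&\text{if }\tau\alpha=\alpha,\\
x_\alpha+x_{\tau\alpha}&\text{if $\alpha$ and $\tau\alpha$ are orthogonal},\\
[x_\alpha,x_{\tau\alpha}]&\text{if $\alpha$ and $\tau\alpha$ are adjacent}.
\end{cases}$$
\end{enumerate}

\subsection{Proof of Theorem \ref{dual}}

\begin{prop}\label{regular}
The group $G_X^\vee$ contains a regular unipotent element of $G^\vee$ if and only if $X$ is quasi-split and has no odd factor.
\end{prop}

\begin{proof}
The centralizer of a regular unipotent element is solvable, and $\iota(SL_2)$ commutes with $G_X^\vee$. So if $G_X^\vee$ contains such an element, then $X$ is quasi-split by (D1).

Assume that $X$ is quasi-split. Every nilpotent element of $\mathrm{Lie}(G_X^\vee)$ is conjugate into $\fu_X$. A sum of positive root vectors of $G^\vee$ is regular exactly when every $x_\alpha$ occurs in it with a non-zero coefficient. If no $\alpha$ is adjacent to $\tau\alpha$, then the sum of the generators in (D2) is regular. If $\alpha$ is adjacent to $\tau\alpha$, then the coefficient of $x_\alpha$ vanishes on all of $\fu_X$.

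A diagram involution exchanges two adjacent vertices exactly when it flips a component of type $A_{2n}$. On such a component the flip is $-w_0$, where $w_0$ is the longest element of the Weyl group. Also, $w_0$ is the only element of the Weyl group that makes all positive roots negative. So $\tau$ flips the component if and only if $\sigma$ is inner on it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dual}]
Conditions 1 and 2 are equivalent by Theorem \ref{local} and Proposition \ref{regular}.

The parameter $\phi_{St}:W_F\times SL_2(\mathbb{C})\to G^\vee$ is trivial on the Weil group $W_F$, and it sends $u=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ to a regular unipotent element. So 3 implies 2. If 2 holds, the Jacobson--Morozov theorem gives a homomorphism $SL_2(\mathbb{C})\to G_X^\vee$ that sends $u$ to a regular unipotent element of $G^\vee$. A homomorphism $SL_2(\mathbb{C})\to G^\vee$ is determined up to conjugation by the conjugacy class of the image of $u$. This proves 3.
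\end{proof}

\end{document}
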